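\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathbf B}
\newcommand{\pae}{\partial^{\rm e}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extremals, rigidity and stability under cap symmetrisation]{Extremals, rigidity and stability for the perimeter inequality under spherical and cap symmetrisation}
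\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the extremals of the perimeter inequality, and characterise rigidity, for cap and Steiner symmetrisations of every codimension. The symmetral is only required to have finite perimeter. For spherical symmetrisation we also determine the optimal modulus of stability away from degenerate slices. Rigidity is known to correspond to $W^{1,1}_{\loc}$ regularity of the angular profile; we show that stability with exponent $1/2$ corresponds to $W^{1,3}_{\loc}$ regularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sets whose perimeter is preserved by spherical symmetrisation, or by one of its analogues in other codimensions. One speaks of rigidity when the only such sets are rotated, or translated, copies of the symmetral. Our starting point is a theorem of Cagnetti, Perugini and St\"oger \cite[Theorem 1.2]{CPS}. If $\alpha(r)$ is the angular radius of the slice of the spherical symmetral at distance $r$ from the origin, and $\alpha^\wedge,\alpha^\vee$ are its approximate lower and upper limits, then rigidity is equivalent to the condition
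\begin{equation}\label{cps}
\{0<\alpha^\wedge\le\alpha^\vee<\pi\}\text{ is an interval, in whose interior $\alpha$ is of class }W^{1,1}_{\loc}.
\end{equation}
We improve this result in three ways. We find all the extremals, whether or not rigidity holds. We characterise rigidity for slices of any dimension, which includes circular symmetrisation in $\R^n$. Finally, we prove a sharp quantitative form of \eqref{cps}.

For Steiner's inequality, general sufficient conditions for rigidity were found by Chleb\'ik, Cianchi and Fusco \cite{CCF}. Barchiesi, Cagnetti and Fusco \cite{BCF} extended them to higher codimension, and proved stability for convex sets. In codimension one, Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} described the extremals through their barycentres, and characterised rigidity for several classes of profiles; see also the survey \cite{Cag}. Domazakis \cite{Dom} obtained the analogue of \eqref{cps} for Schwarz symmetrisation.

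Two papers of Perugini are the closest to this one. In \cite{Per1}, the extremals for circular symmetrisation are characterised by a condition on their normals. In \cite{Per2}, one-dimensional restrictions of a $BV$ function on a connected open set of finite measure are used to define a \emph{singular vertical distance}, which is then applied to characterise rigidity for Steiner's inequality in codimension one. The function $\delta$ below is a distance of the same kind, and the idea of testing rigidity in this way is his. What we add to it is the treatment of spherical slices and of higher codimension, for profiles that may degenerate on an arbitrary set, together with the description of the extremals.

\subsection{Cap and Steiner symmetrisation}
Let $k,m\ge1$, let $M$ be either $\Sp^k$ or $\R^k$, with geodesic distance $\dist$, and let $L\in\{\pi,\infty\}$ be its diameter. We write $\B_\beta(p)$ for the open ball of $M$ with centre $p$ and radius $\beta$, and $V(\beta)$, $S(\beta)$ for its volume and perimeter. Thus $S=V'$ on $(0,L)$, while $S=0$ for the empty ball and for the whole sphere.

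Let $\Omega\subset\R^m$ be open and let $g_1,g_2:\Omega\to(0,\infty)$ be continuous. Points of $\Omega\times M$ are denoted by $(y,\omega)$. If $\chi_E\in BV_{\loc}(\Omega\times M)$, we define the perimeter measure of $E$ as the total variation
\begin{equation}\label{per}
P(E;\cdot):=\bigl|(g_1D_y\chi_E,\ g_2D_\omega\chi_E)\bigr|,
\end{equation}
the derivatives being taken in the product manifold, and we call $P(E)$ its total mass. Otherwise $P(E):=\infty$. There are two main examples.
\begin{itemize}
\item \emph{Cap symmetrisation} in $\R^n$ (see \cite{Sar}). Here $M=\Sp^k$ with $1\le k\le n-1$, $\Omega=(0,\infty)\times\R^{n-k-1}$, $y=(r,x')$, $g_1=r^k$ and $g_2=r^{k-1}$. The map $(r,x',\omega)\mapsto(r\omega,x')$ turns \eqref{per} into the Euclidean perimeter, since the axis $\{r=0\}$ is $\Ha^{n-1}$-negligible. The choice $k=n-1$ gives spherical symmetrisation, and $k=1$ gives circular symmetrisation.
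\item \emph{Steiner symmetrisation} of codimension $k$. Here $M=\R^k$, $\Omega=\R^{n-k}$ and $g_1=g_2=1$.
\end{itemize}
Other weights cover densities depending on $y$, and warped products as in \cite{MHH}.

A \emph{profile} is a finite Borel function $\alpha:\Omega\to[0,L]$ such that $\xi:=V(\alpha)\in L^1_{\loc}(\Omega)$. We set
\[
G:=\{0<\alpha<L\},\qquad \I:=\{y\in\Omega:0<\alpha^\wedge(y)\le\alpha^\vee(y)<L\}.
\]
A measurable set $E$ is \emph{$\alpha$-distributed} if its slices $E_y:=\{\omega:(y,\omega)\in E\}$ satisfy $\Ha^k(E_y)=\xi(y)$ for a.e.\ $y$. Sets that differ by a null set are identified. For a Borel map $d:G\to M$, extended arbitrarily to $\Omega$, we put
\[
F[d]:=\{(y,\omega):\dist(\omega,d(y))<\alpha(y)\}.
\]
The \emph{symmetral} is $F:=F[p_0]$, where $p_0\in M$ is a fixed point. \emph{We always assume that $P(F)<\infty$.} Every $\alpha$-distributed set satisfies $P(E)\ge P(F)$; this classical inequality is reproved below. The class of extremals is
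\[
\mathcal N(\alpha):=\{E:\ E\text{ is $\alpha$-distributed and }P(E)=P(F)\},
\]
and \emph{rigidity} means that $\mathcal N(\alpha)=\{F[p]:p\in M\}$.

\subsection{Extremals of the perimeter inequality}
We call a segment $[x,y]\subset\Omega$ \emph{admissible} if the function $\alpha_{x,y}(t):=\alpha((1-t)x+ty)$ belongs to $BV(0,1)$ and its essential range is a compact subset of $(0,L)$. Its cost is the singular variation of $\alpha$ along it:
\[
c(x,y):=\begin{cases}|D^s\alpha_{x,y}|((0,1))&\text{if $[x,y]$ is admissible},\\ \infty&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{T1}
A set $E$ belongs to $\mathcal N(\alpha)$ if and only if $E=F[d]$ for a Borel map $d:G\to M$ such that
\begin{equation}\label{lip}
\dist(d(x),d(y))\le c(x,y)\qquad\text{for a.e. }(x,y)\in G\times G.
\end{equation}
\end{theorem}

Neither regularity of $d$ nor finiteness of $P(E)$ is assumed in the ``if'' part. For Steiner symmetrisation with $k=1$ this is a reformulation of \cite[Theorem 1.9]{CCDM}. For spherical and Schwarz symmetrisation it takes the following form, where $\pm$ denote one-sided limits and $D^c$ is the Cantor part of the derivative.

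\begin{corollary}\label{C1}
Let $m=1$. Then $\I$ is open, and $F[d]\in\mathcal N(\alpha)$ if and only if $d\in BV_{\loc}(\I;M)$ and, in $\I$,
\begin{equation}\label{oneD}
d'=0\ \text{ a.e.},\qquad |D^cd|\le|D^c\alpha|,\qquad \dist(d^+,d^-)\le|\alpha^+-\alpha^-|\ \text{ everywhere}.
\end{equation}
\end{corollary}

\subsection{Rigidity of the perimeter inequality}
For $x,y\in G$ we minimise the cost over polygonal paths, discarding negligible families of vertices:
\[
c_N(x,y):=\essinf_{(y_1,\dots,y_{N-1})\in G^{N-1}}\ \sum_{i=1}^Nc(y_{i-1},y_i),\qquad \delta(x,y):=\inf_{N\ge1}c_N(x,y),
\]
where $y_0=x$, $y_N=y$ and $c_1=c$.

\begin{theorem}\label{T2}
The following two statements are equivalent:
\begin{itemize}
\item[(i)] rigidity holds;
\item[(ii)] $\delta=0$ a.e.\ in $G\times G$.
\end{itemize}
More precisely, $\min\{\delta,L\}$ is the smallest measurable function on $G\times G$, up to null sets, which bounds $\dist(d(x),d(y))$ a.e.\ for every $F[d]\in\mathcal N(\alpha)$.
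\end{theorem}

If $m=1$, then $\delta=c$ a.e., and (ii) says that $\I$ is an interval on which $D^s\alpha=0$. This is \eqref{cps}. If $m\ge2$, Sobolev regularity is no longer necessary; see Example~\ref{ex}.

The theorem also gives criteria in terms of connectedness. Let $A^{(t)}$ be the set of points of density $t$ of $A\subset\R^m$, and let $\pae A:=\R^m\setminus(A^{(0)}\cup A^{(1)})$. Following \cite{CCDM2}, a Borel set $K$ \emph{essentially disconnects} $G$ if $G$ has a Borel partition into two sets $G_\pm$ of positive measure with $\Ha^{m-1}((G^{(1)}\cap\pae G_+\cap\pae G_-)\setminus K)=0$.

\begin{corollary}\label{C2}
Let $Z:=\R^m\setminus\I$, and let $D^s\xi$ be concentrated on the Borel set $K$. If $Z$ essentially disconnects $G$, rigidity fails. If $Z\cup K$ does not essentially disconnect $G$, rigidity holds. In particular, when $|D^s\xi|(\I)=0$, rigidity holds if and only if $Z$ does not essentially disconnect $G$.
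\end{corollary}

For $M=\R$, these criteria are in \cite{CCDM}.

\subsection{Stability under spherical symmetrisation}
Consider now spherical symmetrisation in $\R^n$, so that $k=n-1$ and $\Omega=(0,\infty)$. Suppose that \eqref{cps} holds, and let $J\subset\I$ be a nonempty bounded open interval. The best modulus of stability in the corresponding annulus is
\[
\sigma_J(t):=\sup_E\ \min_{R\in O(n)}\Ha^n\bigl((E\Delta RF)\cap\{|x|\in J\}\bigr),
\]
where the supremum is taken over the $\alpha$-distributed sets with $P(E)\le P(F)+t$. For $J=\I$ it measures the whole symmetric difference. We set $h:=\sqrt{1+r^2(\alpha')^2}$, so that the radial distribution of the perimeter of $F$ in $J$ is $d\Lambda=r^{k-1}S(\alpha)h\,dr$, and we define
\begin{gather*}
w(r):=\frac{1}{(r\sin\alpha(r))^k}\min\Bigl\{\int_{J\cap(0,r)}\rho^kS(\alpha(\rho))\,d\rho,\ \int_{J\cap(r,\infty)}\rho^kS(\alpha(\rho))\,d\rho\Bigr\},\\
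H_J(s):=\int_J\min\{sw^2h^2,\,w\}\,d\Lambda,\qquad \Theta_J(t):=\inf_{s>0}\Bigl\{\frac ts+H_J(s)\Bigr\}.
\end{gather*}
If $\overline J\subset\I$, the weight $w$ is comparable to the distance from $\partial J$.

\begin{theorem}\label{T3}
In this setting, assume that $w$ is bounded. Then, for every $t>0$,
\begin{equation}\label{upper}
\sigma_J(t)\le C(n)\Bigl(\Theta_J(t)+t\sup_Jw+(\sup J)\sqrt{t\,P(F)}\Bigr).
\end{equation}
Assume in addition that $\overline J\subset\I$, or that $w^2h^2$ is $\Lambda$-integrable near the endpoints of $J$. Then there is $C=C(n,\alpha,J)$ such that
\begin{equation}\label{two}
C^{-1}\Theta_J(t)\le\sigma_J(t)\le C\,\Theta_J(t)\qquad\text{for every }t\in(0,1].
\end{equation}
\end{theorem}

\begin{corollary}\label{C3}
Assume \eqref{cps} and $\I\ne\emptyset$. As $t\to0^+$:
\begin{itemize}
\item[(a)] $\sigma_J(t)=O(\sqrt t)$ for every $J\subset\subset\I$ if and only if $\alpha\in W^{1,3}_{\loc}(\I)$, and $\sigma_J(t)$ is never $o(\sqrt t)$;
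\item[(b)] if $\alpha\in W^{1,p}_{\loc}(\I)$ with $1<p<3$, then $\sigma_J(t)=O(t^{\frac{p-1}{p+1}})$ for every $J\subset\subset\I$, and this exponent cannot be improved.
\end{itemize}
The same holds for $J=\I$ if $\I\subset\subset(0,\infty)$ and, at small distance $\tau$ from each endpoint of $\I$, one has $\sin\alpha\asymp\tau^\gamma$ and $|\alpha'|\le C\tau^{\gamma-1}$ for some $\gamma\in[0,1]$.
\end{corollary}

The last condition allows for conical tips ($\gamma=1$) and for smooth ones ($\gamma=1/2$), such as those of an off-centre ball whose boundary avoids the origin. We do not determine the global modulus for arbitrary behaviour at the ends of $\I$, for instance at cusps, and we do not study stability when $m\ge2$.

Section~\ref{S2} collects the tools we need. In Section~\ref{S3} we express equality in the perimeter inequality through scalar functions on $\Omega$. Theorems~\ref{T1}, \ref{T2} and \ref{T3}, with their corollaries, are proved in Sections~\ref{S4}, \ref{S5} and \ref{S6}, respectively.

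\section{Basic notions and preliminary results}\label{S2}

We use the notation of \cite{AFP}. In particular, $\tilde Df$ is the diffuse part of $Df$, and $\omega_k$ is the volume of the unit ball of $\R^k$. Maps into $\Sp^k$ are regarded as maps into $\R^{k+1}$.

\subsection{One-dimensional restrictions}
We shall use the following standard facts.
\begin{itemize}
\item[(F1)] Let $U\subset\R$ be open, $f:U\to\R^N$ measurable, and $\lambda\ge0$ a Radon measure on $U$. Then $f\in BV_{\loc}(U)$ with $|Df|\le\lambda$ if and only if $|f(t)-f(s)|\le\lambda([s,t])$ for a.e.\ pair $s<t$ with $[s,t]\subset U$. This is seen by taking difference quotients.
\item[(F2)] Let $f\in L^1_{\loc}(\Omega)$ and $e\in\Sp^{m-1}$. Then $D_ef$ is a Radon measure if and only if the restrictions $f_\ell$ to almost all lines $\ell$ parallel to $e$ are in $BV_{\loc}$, with variation locally integrable with respect to $\ell$. If $f\in BV_{\loc}(\Omega)$, then $|D_ef|$ and $|D_e^sf|$ are the integrals of $|Df_\ell|$ and $|D^sf_\ell|$ over these lines, and $f_\ell'=\nabla f\cdot e$ a.e.; see \cite[Section 3.11]{AFP}.
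\item[(F3)] By polar coordinates, a Borel subset of $\R^m\times\R^m$ is null if and only if it meets $\ell\times\ell$ in an $\Ha^2$-null set, for a.e.\ direction and a.e.\ line $\ell$ with that direction.
\end{itemize}
For a bounded function $f$ on $(0,1)$, the quantity
\[
\inf_{j\in\mathbb N}\ \sup\Bigl\{\int_0^1(f\varphi'-j|\varphi|)\,dt:\ \varphi\in C^1_c(0,1),\ |\varphi|\le1\Bigr\}
\]
equals $|D^sf|((0,1))$ if $f\in BV(0,1)$, and is infinite otherwise. Countably many $\varphi$ suffice, so $c$ is a Borel function. By Fubini's theorem, so are $c_N$ and $\delta$.

\subsection{Geodesic balls}
We write $P_M$ for the perimeter in $M$. The isoperimetric theorem says that if $\Ha^k(A)=V(\beta)$, then $P_M(A)\ge S(\beta)$, with equality only when $A$ is equivalent to a ball; see \cite{Mag,BDF}.

For $0<\beta,\beta'<L$, the balls $\B_\beta(p)$ and $\B_{\beta'}(p')$ are nested, up to a null set, if and only if $\dist(p,p')\le|\beta-\beta'|$. On the sphere,
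\begin{equation}\label{bary}
\int_{\B_\beta(p)}\omega\,d\Ha^k=\omega_k(\sin\beta)^k\,p .
\end{equation}
If $\beta,\beta'$ range in a compact subset of $(0,L)$, then
\begin{equation}\label{sep}
\min\{1,\dist(p,p')\}\le C\,\Ha^k\bigl(\B_\beta(p)\Delta\B_{\beta'}(p')\bigr).
\end{equation}
For $\beta=\beta'$ this follows from \eqref{bary} on the sphere, and by integrating along lines parallel to $p-p'$ in $\R^k$. In general, replacing $\beta'$ by $\beta$ changes the symmetric difference by at most $|V(\beta)-V(\beta')|$, and so at most doubles it.

For $\phi\in C_c^\infty(M)$, the function $\Psi_\phi(\beta,p):=\int_{\B_\beta(p)}\phi\,d\Ha^k$ is smooth on $(0,L)\times M$, and
\begin{equation}\label{diff}
d\Psi_\phi(\beta,p)[\dot\beta,\dot p]=\int_{\partial\B_\beta(p)}\phi\,(\dot\beta+\dot p\cdot\nu)\,d\Ha^{k-1}.
\end{equation}
Here $\nu=\nu(p,\omega)\in T_pM$ is the initial direction of the minimising geodesic from $p$ to $\omega$. As $\omega$ runs over $\partial\B_\beta(p)$, the vector $\nu$ is uniformly distributed on the unit sphere of $T_pM$.

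We fix a countable set $\mathcal D\subset C_c^\infty(M)$ which is uniformly dense in the unit ball of $C_0(M)$, and is contained in it.

\subsection{Slices}
Let $\Pi:\Omega\times M\to\Omega$ be the projection. For an $\alpha$-distributed set $E$ we write
\[
u:=\chi_E,\qquad p_E(y):=P_M(E_y),\qquad \xi_\phi(y):=\int_{E_y}\phi\,d\Ha^k .
\]
The variation of $D_\omega u$ in a product $U\times W$ of open sets is $\int_UP_M(E_y;W)\,dy$. One inequality is Fubini's theorem. The other follows by testing with finite sums $\sum_j\eta_j(y)Y_j(\omega)$ and using \cite[Lemma 2.35]{AFP}. Therefore, $\Pi_\#|D_\omega u|$ is a Radon measure exactly when $p_E\in L^1_{\loc}(\Omega)$, and then
\begin{equation}\label{slice}
\int f\,d|D_\omega u|=\int_\Omega dy\int_{\partial^*(E_y)}f\,d\Ha^{k-1}\qquad\text{for every Borel }f\ge0.
\end{equation}

\section{The perimeter inequality}\label{S3}

When $\xi\in BV_{\loc}(\Omega)$, we define the measure
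\[
\Lambda(B):=\int_B\sqrt{g_1^2|\nabla\xi|^2+g_2^2S(\alpha)^2}\,dy+\int_Bg_1\,d|D^s\xi| .
\]
We shall see in Section~\ref{S4} that $\Lambda(B)=P(F;B\times M)$. The next proof, and the first step of the following one, are close in spirit to \cite{Per1}.

\begin{proposition}\label{P1}
Let $E$ be $\alpha$-distributed, with $P(E)<\infty$. Then $\xi\in BV_{\loc}(\Omega)$, and $P(E;B\times M)\ge\Lambda(B)$ for every Borel set $B\subset\Omega$.
\end{proposition}

\begin{proof}
Testing with products $\eta(y)\phi(\omega)$ gives
\begin{equation}\label{mom}
D\xi_\phi=\Pi_\#(\phi\,D_yu)\qquad\text{for }\phi\in C_c^\infty(M).
\end{equation}
Letting $\phi\uparrow1$, we find $D\xi=\Pi_\#D_yu$. The $\R^{m+1}$-valued measure
\begin{equation}\label{mu}
\mu:=(g_1D_yu,\ g_2|D_\omega u|)
\end{equation}
satisfies $|\mu|=P(E;\cdot)$ and, by \eqref{slice}, $\Pi_\#\mu=(g_1D\xi,\ g_2p_E\,dy)$. Since $p_E\ge S(\alpha)$, we obtain
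\begin{equation}\label{chain}
\Pi_\#|\mu|\ge|\Pi_\#\mu|\ge\Lambda.\qedhere
\end{equation}
\end{proof}

Applying this to $F$, we see that $\xi\in BV_{\loc}(\Omega)$ and $\Lambda(\Omega)<\infty$.

\begin{proposition}\label{P2}
An $\alpha$-distributed set $E$ satisfies $P(E)=\Lambda(\Omega)$ if and only if $E=F[d]$ for some Borel map $d$ and, for every $\phi\in\mathcal D$:
\begin{itemize}
\item[(a)] $\xi_\phi\in BV_{\loc}(\Omega)$, and $|D_e\xi_\phi|\le|D_e\xi|$ for every $e\in\Sp^{m-1}$;
\item[(b)] $\nabla\xi_\phi(y)=\Bigl(\fint_{\partial\B_{\alpha(y)}(d(y))}\phi\,d\Ha^{k-1}\Bigr)\nabla\xi(y)$ for a.e.\ $y\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
\step{1} The conditions are necessary. If $P(E)=\Lambda(\Omega)$, both inequalities in \eqref{chain} are equalities. The second one gives $p_E=S(\alpha)$ a.e., so almost every slice is a ball. Its centre $d(y)$ is determined by the barycentre, and is therefore measurable on $G$.

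Write $\Pi_\#\mu=\theta\Lambda$, where $\theta=(\theta',\theta'')\in\R^m\times\R$ is Borel and $|\theta|=1$. Then
\[
\int(\theta\circ\Pi)\cdot d\mu=\Lambda(\Omega)=|\mu|(\Omega\times M),
\]
which forces $\mu=(\theta\circ\Pi)|\mu|$. Hence $g_1\Pi_\#|D_eu|=|\theta'\cdot e|\Lambda=g_1|D_e\xi|$, and (a) follows from \eqref{mom}.

Since $\theta''\Lambda=g_2S(\alpha)\,dy$, the set $Y:=\{\theta''>0\}$ contains almost all of $G$. On $Y\times M$ we have $D_yu=v(y)|D_\omega u|$, with $v:=g_2\theta'/(g_1\theta'')$. By \eqref{mom} and \eqref{slice}, $\nabla\xi_\phi=v\int_{\partial^*(E_y)}\phi\,d\Ha^{k-1}$ and $\nabla\xi=vS(\alpha)$ a.e.\ in $Y$. This is (b).

\step{2} We show that (a) implies that $D_yu$ is a Radon measure, with
\begin{equation}\label{nocancel}
\Pi_\#|D_yu|\le|D\xi|.
\end{equation}
Let $u_\varepsilon$ be the convolution of $u$, in the variable $y$ only, with a mollifier $\varrho_\varepsilon$. For $\phi\in\mathcal D$,
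\[
\int_M\phi\,\partial_eu_\varepsilon(y,\cdot)\,d\Ha^k=(D_e\xi_\phi*\varrho_\varepsilon)(y)\le(|D_e\xi|*\varrho_\varepsilon)(y).
\]
Taking the supremum over $\phi$, we bound $\|\partial_eu_\varepsilon(y,\cdot)\|_{L^1(M)}$ by the right-hand side. Lower semicontinuity gives $\Pi_\#|D_eu|\le|D_e\xi|$, and averaging over $e\in\Sp^{m-1}$ gives \eqref{nocancel}.

\step{3} The conditions are sufficient. We have $p_E=S(\alpha)\in L^1_{\loc}(\Omega)$, so $u\in BV_{\loc}(\Omega\times M)$ by Step 2 and \eqref{slice}. Let $N$ be a Lebesgue-null Borel set on which $D^s\xi$ is concentrated. As $|D_\omega u|(N\times M)=0$, inequality \eqref{nocancel} gives $P(E;N\times M)\le\Lambda(N)$.

Set $v:=\nabla\xi/S(\alpha)$ in $G$, and $v:=0$ elsewhere. By (a), $D\xi_\phi$ is absolutely continuous on $\Omega\setminus N$, and $\nabla\xi_\phi=\nabla\xi=0$ a.e.\ outside $G$. Thus (b), \eqref{mom} and \eqref{slice} yield
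\[
\int_{B\times M}\phi\,dD_yu=\int_{B\times M}\phi\,v\,d|D_\omega u|
\]
for all $\phi\in\mathcal D$ and all Borel sets $B\subset\subset\Omega$ disjoint from $N$. It follows that $D_yu=v|D_\omega u|$ on $(\Omega\setminus N)\times M$, and
\[
P(E;(\Omega\setminus N)\times M)=\int_\Omega\sqrt{g_1^2|v|^2+g_2^2}\;S(\alpha)\,dy=\Lambda(\Omega\setminus N).
\]
Hence $P(E)\le\Lambda(\Omega)$, and Proposition~\ref{P1} gives equality.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Conditions (a) and (b) can be checked line by line. We therefore begin with a one-dimensional statement.

\begin{lemma}\label{L1}
Let $m=1$, let $\alpha$ be any profile with $\xi\in BV_{\loc}(\Omega)$, and let $E=F[d]$. The following are equivalent:
\begin{itemize}
\item[(i)] conditions \textnormal{(a)} and \textnormal{(b)} of Proposition~\ref{P2} hold for every $\phi\in\mathcal D$;
\item[(ii)] $d$ satisfies \eqref{lip};
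\item[(iii)] $d\in BV_{\loc}(\I;M)$, and \eqref{oneD} holds in $\I$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\I$ consists of the points where both $\alpha^+$ and $\alpha^-$ lie in $(0,L)$. It is open, it agrees with $G$ up to a null set, and $\alpha\in BV_{\loc}(\I)$. If $s<t$ are points where $\alpha^+=\alpha^-$, then
\begin{equation}\label{c1d}
c(s,t)=|D^s\alpha|([s,t])\ \text{ if }[s,t]\subset\I,\qquad c(s,t)=\infty\ \text{ otherwise}.
\end{equation}

\step{1} We show that (ii) $\Longleftrightarrow$ (iii). Assume (ii). Chords are no longer than geodesics, so (F1) gives $d\in BV_{\loc}(\I)$ and $|Dd|\le|D^s\alpha|$. This implies the first two conditions in \eqref{oneD}. The third follows by letting $s$ and $t$ approach a given point from opposite sides.

Assume (iii). For $f\in C^1(M)$ with $|\nabla f|\le1$, the chain rule \cite[Theorem 3.96]{AFP} gives $|D(f\circ d)|\le|D^s\alpha|$ in $\I$. The distance $\dist(p,p')$ is the supremum of $f(p)-f(p')$ over a fixed countable family of such functions. Thus (ii) follows from (F1).

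\step{2} We show that, if $d\in BV_{\loc}(\I;M)$, then \eqref{oneD} is equivalent to the validity of (a) and (b) in $\I$. Since $\xi_\phi=\Psi_\phi(\alpha,d)$, the chain rule and \eqref{diff} give, for a.e.\ $t\in\I$,
\[
\xi_\phi'=\int_{\partial\B_\alpha(d)}\phi\,(\alpha'+d'\cdot\nu)\,d\Ha^{k-1},\qquad \xi'=S(\alpha)\alpha'.
\]
Hence (b) holds for all $\phi\in\mathcal D$ if and only if $d'=0$ a.e.

Next, let $\lambda:=|\tilde D\alpha|+|\tilde Dd|$, and write $\tilde D\alpha=\dot\alpha\lambda$ and $\tilde Dd=\dot d\lambda$. Note that $\dot d\in T_dM$, by the chain rule for $|d|^2$ when $M=\Sp^k$. Applying \eqref{diff} again and taking the supremum over $\phi$, we see that $|\tilde D\xi_\phi|\le|\tilde D\xi|$ for all $\phi\in\mathcal D$ if and only if
\[
\int_{\partial\B_\alpha(d)}|\dot\alpha+\dot d\cdot\nu|\,d\Ha^{k-1}\le S(\alpha)|\dot\alpha|=\Bigl|\int_{\partial\B_\alpha(d)}(\dot\alpha+\dot d\cdot\nu)\,d\Ha^{k-1}\Bigr|\qquad\lambda\text{-a.e.}
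\]
This means that $\dot\alpha+\dot d\cdot\nu$ does not change sign as $\nu$ varies, that is, $|\dot d|\le|\dot\alpha|$. When $d'=0$, the condition reduces to $|D^cd|\le|D^c\alpha|$.

Finally, at a given point, $|\xi_\phi^+-\xi_\phi^-|\le|\xi^+-\xi^-|$ for all $\phi\in\mathcal D$ if and only if
\[
\Ha^k\bigl(\B_{\alpha^+}(d^+)\Delta\B_{\alpha^-}(d^-)\bigr)\le|V(\alpha^+)-V(\alpha^-)|.
\]
This says that the two balls are nested, which is the last condition in \eqref{oneD}.

\step{3} We show that (i) $\Longrightarrow$ (iii). By (a) and (F1), taking the supremum over $\phi$,
\[
\Ha^k(E_s\Delta E_t)\le|D\xi|([s,t])\qquad\text{for a.e.\ $s<t$ with }[s,t]\subset\Omega.
\]
By \eqref{sep}, we get $\min\{1,\dist(d(s),d(t))\}\le C|D\xi|([s,t])$ on each compact subinterval of $\I$. Every point of $\I$ has a left and a right open neighbourhood, not containing the point, on which $C|D\xi|$ has mass less than $1$. By (F1), $d$ has bounded variation in each of them. Therefore $d\in BV_{\loc}(\I)$, and Step 2 applies.

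\step{4} We show that (iii) $\Longrightarrow$ (i). By Step 2 and (F1), it remains to prove that $|\xi_\phi(t)-\xi_\phi(s)|\le|D\xi|([s,t])$ for a.e.\ $s<t$ such that $[s,t]\subset\Omega$ contains a point outside $\I$. At that point, a one-sided limit of $\xi$ equals $0$ or, on the sphere, $\Ha^k(M)$. In the first case
\[
|\xi_\phi(t)-\xi_\phi(s)|\le\Ha^k(E_s\Delta E_t)\le\xi(s)+\xi(t)\le|D\xi|([s,t]).
\]
In the second case we argue in the same way with the complements of the slices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and Corollary~\ref{C1}]
Let $E=F[d]$. By (F2), conditions (a) and (b) of Proposition~\ref{P2} hold if and only if their one-dimensional versions hold on a.e.\ line in a.e.\ direction. Here we use that $\mathcal D$ is countable, and that both conditions extend from almost every direction to every direction by linearity and continuity. By Lemma~\ref{L1} and (F3), this is equivalent to \eqref{lip}.

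Thus the $\alpha$-distributed sets with $P(E)=\Lambda(\Omega)$ are exactly the sets $F[d]$ with $d$ satisfying \eqref{lip}. Constant maps satisfy \eqref{lip}, so $P(F)=\Lambda(\Omega)$, and the theorem follows. By Proposition~\ref{P1} we also get $P(F;B\times M)=\Lambda(B)$ for every Borel set $B$. The corollary is the equivalence of (ii) and (iii) in Lemma~\ref{L1}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $G$ has positive measure.

\step{1} We establish two properties of $\delta$. It is symmetric and, by Fubini's theorem, $c_{N+N'}(x,y)=\essinf_{z\in G}\{c_N(x,z)+c_{N'}(z,y)\}$. Hence, for all $x,y\in G$,
\begin{equation}\label{tri}
\delta(x,y)\le\delta(x,z)+\delta(z,y)\qquad\text{for a.e. }z\in G.
\end{equation}
Moreover,
\begin{equation}\label{near}
\essinf_{z\in G}\delta(x,z)=0\qquad\text{for a.e. }x\in G.
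\end{equation}
Indeed, for a.e.\ $x\in G$ and a.e.\ direction $e$, the function $t\mapsto\alpha(x+te)$ has bounded variation near $0$, and both its one-sided essential limits at $0$ equal $\alpha(x)\in(0,L)$. So $x+te\in G$ for a.e.\ small $t$, and $c(x,x+te)\to0$ as $t\to0^+$. Polar coordinates and $\delta\le c$ give \eqref{near}.

\step{2} We show that $\min\{\delta,L\}$ is an upper bound. Let $F[d]\in\mathcal N(\alpha)$. By Theorem~\ref{T1} and Fubini's theorem,
\[
\dist(d(y_0),d(y_N))\le\sum_{i=1}^Nc(y_{i-1},y_i)\qquad\text{for a.e. }(y_0,\dots,y_N)\in G^{N+1}.
\]
Therefore $\dist(d(x),d(y))\le\min\{\delta(x,y),L\}$ a.e.

\step{3} We conclude. Let $0<\ell<L$, let $\gamma:[0,\ell]\to M$ be a minimising geodesic with unit speed, and set $\delta_\ell:=\min\{\delta,\ell\}$. For each $z\in G$, define $d_z(y):=\gamma(\delta_\ell(z,y))$. By \eqref{tri},
\[
\dist(d_z(x),d_z(y))=|\delta_\ell(z,x)-\delta_\ell(z,y)|\le\delta(x,y)\le c(x,y)\qquad\text{for a.e. }(x,y),
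\]
so that $F[d_z]\in\mathcal N(\alpha)$. If $g$ is another upper bound, then for a.e.\ $(x,y,z)\in G^3$
\[
g(x,y)\ge\delta_\ell(z,y)-\delta_\ell(z,x)\ge\delta_\ell(x,y)-2\delta_\ell(x,z).
\]
By \eqref{near}, $g\ge\delta_\ell$ a.e. Letting $\ell\uparrow L$, we get $g\ge\min\{\delta,L\}$ a.e. Since rigidity means that $g=0$ is an upper bound, (i) and (ii) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $\eta:=\min\{\xi,\Ha^k(M)-\xi\}\in BV_{\loc}(\Omega)$. Choose $\tau_j\downarrow0$ such that each $G_j:=\{\eta>\tau_j\}$ has locally finite perimeter in $\Omega$. Up to an $\Ha^{m-1}$-null set, $\I=\Omega\cap\bigcup_jG_j^{(1)}$. On a.e.\ line, $G_j$ is equivalent to a union of intervals which is locally finite in $\Omega$, and almost every admissible segment lies in one of these intervals for some $j$. Also, $\I\subset G^{(1)}$, and for any partition $\{G_+,G_-\}$ of $G$ the sets $\pae G_+$ and $\pae G_-$ agree in $G^{(1)}$.

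\step{1} Suppose that $Z$ essentially disconnects $G$, so that $\Ha^{m-1}(\I\cap\pae G_+)=0$ for a nontrivial partition. Let $A_j:=G_+\cap G_j$. In $\Omega$,
\[
\pae A_j\subset\pae G_j\cup(G_j^{(1)}\cap\pae G_+),
\]
and the last set is $\Ha^{m-1}$-null. By Federer's criterion \cite[4.5.11]{Fed}, $A_j$ has locally finite perimeter in $\Omega$. Up to a null set its reduced boundary lies in that of $G_j$, with the same normal. Hence $|D_e\chi_{A_j}|\le|D_e\chi_{G_j}|$ for every $e$. By (F2), $\chi_{G_+}$ is constant along a.e.\ admissible segment. A map $d$ taking two different values on $G_+$ and $G_-$ then satisfies \eqref{lip}, and rigidity fails.

\step{2} Suppose that rigidity fails. Composing a nonconstant solution of \eqref{lip} with a suitable $1$-Lipschitz function, we find $f:G\to[0,1]$, not a.e.\ constant, with $|f(x)-f(y)|\le c(x,y)$ a.e. Set $f_j:=f\chi_{G_j}$. The function $V^{-1}$ is Lipschitz on the range of $\xi$ in $G_j$. So, by (F1), on a.e.\ line
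\[
|Df_j|\le C_j|D^s\xi|+|D\chi_{G_j}|.
\]
By (F2), $f_j\in BV_{\loc}(\Omega)$ and $|Df_j|((\Omega\cap G_j^{(1)})\setminus K)=0$. At points of $G_j^{(1)}$, the sets $\{f_j>t\}$ and $\{f>t\}$ have the same densities. The coarea formula thus gives $\Ha^{m-1}((\I\cap\pae\{f>t\})\setminus K)=0$ for a.e.\ $t\in(0,1)$. For one such $t$, both $\{f>t\}$ and $\{f\le t\}$ have positive measure. Hence $Z\cup K$ essentially disconnects $G$.

For the last assertion, choose $K\subset Z$.
\end{proof}

\begin{example}\label{ex}
Consider circular symmetrisation in $\R^3$. Let $Q=(1,2)\times(0,1)$, let $\varsigma$ be the Cantor probability measure on $[1,2]$, and let $\psi\in C^1(\overline Q;[0,1])$. Define
\[
\alpha(r,z):=1+\int_1^r\psi(s,z)\,d\varsigma(s)\ \text{ in }Q,\qquad\alpha:=0\ \text{ elsewhere}.
\]
The graph in $Q$ of an affine function $\zeta$ over $[r,r']$ costs $\int_r^{r'}\psi(s,\zeta(s))\,d\varsigma(s)$, and vertical segments cost nothing. The cost is continuous in the endpoints. Using staircase paths, we obtain
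\[
\delta((r,z),(r',z'))=\int_r^{r'}\min_{\zeta\in[0,1]}\psi(s,\zeta)\,d\varsigma(s)\qquad\text{for }r\le r'.
\]
Rigidity therefore holds if and only if $\psi(s,\cdot)$ has a zero for $\varsigma$-a.e.\ $s$. It holds for $\psi=(z-r+1)^2$, although $\alpha$ has a nonzero Cantor part on every horizontal line through $Q$.
\end{example}

\begin{remark}
Barchiesi, Cagnetti and Julin \cite{BCJ} study a double-arc rearrangement of sets that are symmetric with respect to all coordinate hyperplanes. They expect rigidity for the Gaussian perimeter under an essential connectedness assumption, and this follows from our results. Doubling the polar angle turns their rearrangement into ours, with $M=\Sp^1$, $g_1=r\varphi$ and $g_2=2\varphi$, where $\varphi$ is the Gaussian density. By symmetry, the centres of an extremal take only the values $\pm e_1$. Jumps of $\alpha$ between values in $(0,\pi)$ are smaller than $\pi$, so by Lemma~\ref{L1} the centre is constant along a.e.\ admissible segment. Step 2 above then applies with $K=\emptyset$. Thus, if $Z$ does not essentially disconnect $G$, every extremal coincides with its rearrangement up to a rotation by $\pi/2$.
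\end{remark}

\section{Proof of Theorem~\ref{T3}}\label{S6}

In this section $M=\Sp^k$, $g_1=r^k$ and $g_2=r^{k-1}$. We use the quantitative isoperimetric inequality of B\"ogelein, Duzaar and Fusco \cite{BDF}: if $\Ha^k(A)=V(\beta)$ with $0<\beta<\pi$, then
\begin{equation}\label{bdf}
\min_{p\in\Sp^k}\Ha^k(A\Delta\B_\beta(p))\le C(k)(\sin\beta)^k\sqrt{\frac{P_M(A)-S(\beta)}{S(\beta)}} .
\end{equation}
In \cite{BDF} the normalising factor is the volume; the form above follows by passing to the complement when $\beta>\pi/2$. For $k=1$ the inequality is elementary, since a set that is not an arc has perimeter at least $4$.

In \cite[Section 7]{CPS}, rigidity is deduced from a differential equation for the barycentre of the slices. The next lemma controls the error in that equation when the slices are not caps.

\begin{lemma}\label{L2}
Let $A\subset\Sp^k$ have finite perimeter $\mathsf p$ and volume $V(\beta)$, with $0<\beta<\pi$. Then
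\[
\mathcal E(A):=\int_{\partial^*A}\omega\,d\Ha^{k-1}-k\cot\beta\int_A\omega\,d\Ha^k\qquad\text{satisfies}\qquad|\mathcal E(A)|\le C(k)\sqrt{\mathsf p\,(\mathsf p-S(\beta))}.
\]
\end{lemma}

\begin{proof}
Passing to the complement does not change $\mathcal E(A)$, so we assume $\beta\le\pi/2$. If $k=1$, then either $A$ is an arc and $\mathcal E(A)=0$, or $\mathsf p\ge4$ and $|\mathcal E(A)|\le\mathsf p+2$. In both cases the claim holds.

Let $k\ge2$ and $e\in\Sp^k$. The field $X=e-(e\cdot\omega)\omega$ has covariant derivative $-(e\cdot\omega)\mathrm{Id}$. If $T_\tau$ is its flow, the area formula gives
\begin{align*}
P_M(T_\tau A)&=\mathsf p-\tau(k-1)\int_{\partial^*A}e\cdot\omega\,d\Ha^{k-1}+O(\tau^2\mathsf p),\\
\Ha^k(T_\tau A)&=V(\beta)-\tau k\int_Ae\cdot\omega\,d\Ha^k+O(\tau^2V(\beta)),
\end{align*}
for $0\le\tau\le\tau_0(k)$, with constants depending only on $k$. We take $\tau_0$ so small that the last volume lies in $[\frac12V(\beta),\frac32V(\beta)]$.

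The isoperimetric profile $I:=S\circ V^{-1}$ satisfies $I'(V(\beta))=(k-1)\cot\beta$ and $I''(V(\beta))=-(k-1)/(S(\beta)\sin^2\beta)$. Hence $V(\beta)|I'|+V(\beta)^2|I''|\le C(k)S(\beta)$ throughout that interval. Expanding the inequality $P_M(T_\tau A)\ge I(\Ha^k(T_\tau A))$, we get
\[
\tau(k-1)\,e\cdot\mathcal E(A)\le\mathsf p-S(\beta)+C\tau^2\mathsf p.
\]
We choose $e$ in the direction of $\mathcal E(A)$, and $\tau=\tau_0\sqrt{(\mathsf p-S(\beta))/\mathsf p}$. If $\mathsf p=S(\beta)$, we let $\tau\to0$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $E$ be $\alpha$-distributed, with $P(E)\le P(F)+t$. We take $\alpha$ continuous in $J$, fix a finite Borel representative of $\alpha'$, and write $S$ for $S(\alpha(r))$. In Steps 1--3, constants depend only on $n$.

\step{1} We decompose the deficit. Let $\mu$ be as in \eqref{mu}, and write $\mu=\theta_E|\mu|$. The measure $\Pi_\#|\mu|-\Lambda$ is nonnegative and has mass at most $t$. In $J$, set
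\[
\theta:=\frac{(r\alpha',1)}{h},\qquad\lambda:=r^{k-1}Sh,\qquad\varepsilon:=\frac{r^{k-1}(p_E-S)}{h}\ge0,
\]
so that $d\Lambda=\lambda\,dr$. Since $\Pi_\#\mu=(r^kS\alpha',\,r^{k-1}p_E)\,dr$, we have $\int_{J\times M}\theta\cdot d\mu=\int_J(\lambda+\varepsilon)\,dr$. Therefore
\begin{equation}\label{def}
\int_{J\times M}(1-\theta\cdot\theta_E)\,d|\mu|+\int_J\varepsilon\,dr\le t.
\end{equation}

\step{2} We estimate the variation of the normalised barycentre
\[
q(r):=\frac{b(r)}{\omega_k(\sin\alpha(r))^k},\qquad\text{where }b(r):=\int_{E_r}\omega\,d\Ha^k.
\]
Among sets of given volume, the integral of $e\cdot\omega$ is largest for the cap centred at $e$. So $|q|\le1$, by \eqref{bary}. By \eqref{mom}, $q\in BV_{\loc}(J)$ and
\begin{equation}\label{Dq}
\omega_k(\sin\alpha)^kDq=\Pi_\#(\omega\,D_ru)-k(\cot\alpha)\,\alpha'\,b\,dr.
\end{equation}
Let $W:=w\,(r\sin\alpha)^k$. We claim that, for every $s>0$,
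\begin{equation}\label{var}
\int_JW\,d|Dq|\le C\Bigl(\frac ts+H_J(s)+t\sup_Jw\Bigr).
\end{equation}
Let $B:=\{r\in J:swh^2\le1\}$. As $|q|\le1$, the last term in \eqref{Dq} is bounded by $S|\alpha'|\,dr$. Thus $\omega_kW|Dq|\le w\,(\Pi_\#|\mu|+\Lambda)$, and
\[
\omega_k\int_{J\setminus B}W\,d|Dq|\le2\int_{J\setminus B}w\,d\Lambda+t\sup_Jw\le2H_J(s)+t\sup_Jw.
\]
On $B$, where $\alpha'$ is locally bounded, we set $\zeta:=D_ru-\alpha'|D_\omega u|$. By \eqref{slice}, the right-hand side of \eqref{Dq} equals
\[
\Pi_\#(\omega\,\zeta)+\alpha'\,\mathcal E(E_r)\,dr\qquad\text{on }B.
\]
We have $r^k\zeta=h\,\theta^\perp\cdot\mu$, where $\theta^\perp:=(1,-r\alpha')/h$, and $|\theta^\perp\cdot\theta_E|^2\le2(1-\theta\cdot\theta_E)$. Young's inequality, \eqref{def}, and the bound $sw^2h^2\le w$ on $B$ give
\[
\int_{B\times M}w\,r^k\,d|\zeta|\le\frac ts+\int_Bsw^2h^2\,d\Pi_\#|\mu|\le\frac ts+H_J(s)+t\sup_Jw.
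\]
By Lemma~\ref{L2},
\[
r^{k-1}|\mathcal E(E_r)|\le Cr^{k-1}\bigl(\sqrt{S(p_E-S)}+p_E-S\bigr)=C\bigl(\sqrt{\lambda\varepsilon}+h\varepsilon\bigr).
\]
Since $r|\alpha'|\le h$, and $wh^2\le1/s$ on $B$, it follows that
\[
\int_Bw\,r^k|\alpha'||\mathcal E(E_r)|\,dr\le C\int_B\Bigl(sw^2h^2\lambda+\frac{\varepsilon}{s}\Bigr)dr\le C\Bigl(H_J(s)+\frac ts\Bigr).
\]
Adding these estimates, we obtain \eqref{var}.

\step{3} We prove \eqref{upper}. Let $r_*$ be the median of the measure $r^kS\,dr$ on $J$, and let $q_*:=q^+(r_*)$. By Fubini's theorem and the definition of $w$,
\begin{equation}\label{poinc}
\int_Jr^kS\,|q-q_*|\,dr\le\int_JW\,d|Dq|.
\end{equation}
Let $p$ be a point of $\Sp^k$ closest to $q_*$. For a.e.\ $r\in J$, let $p_r$ attain the minimum in \eqref{bdf} for $A=E_r$. By \eqref{bary} and \eqref{bdf}, $|p_r-q(r)|\le C\sqrt{(p_E-S)/S}$. Also $|p_r-p|\le2|p_r-q_*|$, by the choice of $p$. Formula \eqref{diff} shows that $\Ha^k(\B_\alpha(p_r)\Delta\B_\alpha(p))\le S\dist(p_r,p)$. Using \eqref{bdf} once more, with $(\sin\alpha)^k\le CS$, we get
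\[
\Ha^k\bigl(E_r\Delta\B_{\alpha(r)}(p)\bigr)\le C\sqrt{S(p_E-S)}+CS\,|q-q_*|.
\]
We multiply by $r^k$ and integrate over $J$. Since $r^k\sqrt{S(p_E-S)}=r\sqrt{\lambda\varepsilon}$, the first term contributes at most $C(\sup J)\sqrt{tP(F)}$, by \eqref{def}. The second is controlled by \eqref{poinc} and \eqref{var}. Minimising over $s$ gives \eqref{upper}.

The function $H_J$ is positive, concave, nondecreasing and bounded on $(0,\infty)$, so $H_J(s)\ge H_J(1)\min\{s,1\}$. Hence
\begin{equation}\label{sqrt}
\Theta_J(t)\ge\min\bigl\{2\sqrt{tH_J(1)},\,H_J(1)\bigr\},
\end{equation}
and the upper bound in \eqref{two} follows from \eqref{upper}.

\step{4} We prove the lower bound in \eqref{two} when $J=(r_0,r_1)$ has closure in $\I$. Constants may now depend on $\alpha$ and $J$. We have $\lambda\asymp h$ and $w\asymp\min\{r-r_0,r_1-r\}$ in $J$. Given $t>0$, choose $s>0$ with $sH_J(s)=t$, and set
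\[
f:=\kappa\min\{swh^3,h\}\,\chi_J,\qquad d(r):=\gamma\Bigl(\int_0^rf\,d\rho\Bigr),\qquad E:=F[d].
\]
Here $\gamma$ is a great circle with unit speed, and $\kappa>0$ is small, independent of $t$, with $\kappa\int_Jh\,dr\le1$ and $\kappa r_1\le1/2$.

On each side of $J$, the set $E$ is a rotated copy of $F$. Near $\overline J$, formula \eqref{diff} gives $D_ru=(\alpha'+d'\cdot\nu)|D_\omega u|$. Writing $\langle x\rangle:=\sqrt{1+x^2}$, we obtain
\[
P(E)-P(F)=\int_Jr^{k-1}S\fint_{\Sp^{k-1}}\bigl(\langle r\alpha'+rf\nu_1\rangle-\langle r\alpha'\rangle\bigr)\,d\Ha^{k-1}(\nu)\,dr.
\]
The first-order term in $f$ has zero average. Since $rf\le h/2$, the second derivative of $\langle\cdot\rangle$ is at most $8h^{-3}$ on the relevant interval. Therefore, for $\kappa$ small,
\[
P(E)-P(F)\le C\int_J\frac{f^2}{h^3}\,dr\le C\kappa s\int_Jwf\,dr\le C\kappa^2sH_J(s)\le t.
\]
Let $\bar r$ be the midpoint of $J$, and let $p\in\Sp^k$. By \eqref{sep} and the triangle inequality, the volume of $E\Delta F[p]$ in the annulus $\{|x|\in J\}$ is at least
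\[
\frac1C\int_{r_0}^{\bar r}\dist\bigl(d(r),d(r_0+r_1-r)\bigr)\,dr=\frac1C\int_J\min\{r-r_0,r_1-r\}f\,dr\ge\frac{\kappa}{C'}H_J(s).
\]
As $2H_J(s)=t/s+H_J(s)\ge\Theta_J(t)$, the lower bound follows.

\step{5} We conclude. Suppose that $w^2h^2$ is $\Lambda$-integrable on $J\setminus J'$, for some interval $J'\subset\subset J$. Choose an interval $J''$ with $J'\subset\subset J''\subset\subset J$. The weights associated with $J$ and $J''$ are comparable on $J'$, and $J\setminus J'$ contributes at most $C\min\{s,1\}$ to $H_J(s)$. Hence $H_J\le CH_{J''}$, and Step 4 gives $\Theta_J\le C\Theta_{J''}\le C\sigma_{J''}\le C\sigma_J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Under the condition on the endpoints of $\I$, the weight for $J=\I$ satisfies $w\asymp\tau^{1-\gamma}$. Thus $w$ and $wh$ are bounded near the endpoints, and \eqref{two} applies in all the cases considered.

If $\int_Jw^2h^2\,d\Lambda<\infty$, then $H_J(s)\le Cs$ and $\Theta_J(t)\le C\sqrt t$. Conversely, suppose that $\Theta_J(t)<C\sqrt t$ for small $t$. An almost optimal $s$ satisfies $s\ge\sqrt t/C$ and $H_J(s)\le C\sqrt t$. By monotonicity, $H_J(s)\le C^2s$ for all small $s$, and monotone convergence gives $\int_Jw^2h^2\,d\Lambda<\infty$. On compact subsets of $J$ we have $w^2h^2\lambda\asymp h^3$. Together with \eqref{sqrt}, this proves (a).

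For (b), the inequality $\min\{sh^3,h\}\le s^{(p-1)/2}h^p$ gives $H_J(s)\le Cs^{(p-1)/2}$ for $s\le1$. Choosing $s=t^{2/(p+1)}$, we find $\Theta_J(t)\le Ct^{(p-1)/(p+1)}$.

Finally, let $p<p'<3$, and take a profile which is smooth in $\I$ except at one point $\bar r\in J$, near which $|\alpha'|\asymp|r-\bar r|^{-1/p'}$. Then $\alpha\in W^{1,p}_{\loc}(\I)$, and $H_J(s)\asymp s^{(p'-1)/2}$ for small $s$. So $\sigma_J(t)\asymp t^{(p'-1)/(p'+1)}$. Since $p'$ can be arbitrarily close to $p$, the exponent is optimal.
\end{proof}

\end{document}
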